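\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fgn}{\mathcal{F}_{g,n}}
\newcommand{\Fbar}{\bar{\mathcal{F}}_{g,n}}

\begin{document}

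\title[]{Holomorphic forms on universal $K3$ surfaces and theta relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the holomorphic differential forms of degree less than $19$
on smooth projective models of the moduli spaces of pointed $K3$ surfaces of genus $g$.
There are none in positive degree other than $17$.
The $17$-forms correspond to the linear relations among the Jacobi theta series of degree $5$
of the two even unimodular lattices of rank $16$.
They exist exactly when $g=71, 78, 79, 83, 85, 86, 87$ or $g\geq 89$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

For $g>2$ and $n\geq 0$, we write $\Fgn$ for the moduli space of $K3$ surfaces
with a primitive polarization of degree $2g-2$ and $n$ marked points,
and $\Fbar$ for a smooth projective model of it.
Ma \cite{Ma} expressed the birational invariants $H^{0}(\Fbar, \Omega^{k})$
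in terms of modular forms for the $K3$ modular group $\Gamma_{g}$.
They vanish for $0<k\leq 9$ and for even $k>19$,
and they are given by scalar-valued cusp forms for odd $k\geq 19$.
For $10\leq k\leq 18$ they are the spaces $M_{\wedge^{k},k}(\Gamma_{g})$ of vector-valued modular forms,
and it was left open whether any of these is nonzero.
The purpose of this paper is to compute these nine spaces for every $g$.

\begin{theorem}\label{thm: main}
For all $g>2$ and $n\geq 0$ there is an isomorphism
\begin{equation*}
H^{0}(\Fbar, \Omega^{k}) \simeq
\begin{cases}
0 & \: \: 0<k\leq 16 \\
\bigoplus_{e^{2}\mid g-1} \cR_{(g-1)/e^{2}} & \: \: k=17 \\
0 & \: \: k=18
\end{cases}
\end{equation*}
\end{theorem}

Here $e$ runs over positive integers, and $\cR_{N}$ is the following space of theta relations.
Let $\cX_{N}$ be the finite set of isometry classes $[\Lambda, v]$,
where $\Lambda$ is one of the positive-definite even unimodular lattices $2E_{8}$, $D_{16}^{+}$
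and $v\in \Lambda$ is a primitive vector of norm $(v,v)=2N$.
Each class has a Jacobi theta series of degree $5$, weight $8$ and index $N$,
\begin{equation*}
\theta_{\Lambda, v}(Z, z)=\sum_{x\in \Lambda^{5}}
\exp \Bigl( \pi i \sum_{a,b}(x_{a}, x_{b})Z_{ab}+2\pi i\sum_{a}(x_{a}, v)z_{a} \Bigr),
\end{equation*}
where $Z$ lies in the Siegel upper half space of degree $5$ and $z\in \C^{5}$.
Then $\cR_{N}\subset \C\cX_{N}$ is the kernel of the linear map $[\Lambda, v]\mapsto \theta_{\Lambda, v}$.

We give explicit generators of $\cR_{N}$ in Proposition \ref{prop: theta}.
They lead to the exact list of genera for which $17$-forms exist.

\begin{theorem}\label{thm: genera}
We have $H^{0}(\Fbar, \Omega^{17})\ne 0$ if and only if
\begin{equation*}
g\in \{ 71, 78, 79, 83, 85, 86, 87 \} \quad \textrm{or} \quad g\geq 89.
\end{equation*}
For $g=71, 78, 79, 83$ this space has dimension one.
\end{theorem}

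The forms of degree $k\leq 18$ are pulled back from $\mathcal{F}_{g,0}$ (\cite{Ma}),
so both theorems hold also for the quotient $\Fgn/\mathfrak{S}_{n}$.
Combining them with the results of \cite{Ma} for $k\geq 19$, we obtain the following.

\begin{corollary}
Smooth projective models of $\Fgn$ and $\Fgn/\mathfrak{S}_{n}$ have no nonzero holomorphic form of positive even degree.
If $g$ is not in the list of Theorem \ref{thm: genera},
all their holomorphic forms of positive degree are sums of pullbacks of canonical forms of the spaces $\bar{\mathcal{F}}_{g,m}$, $m\leq n$.
\end{corollary}

The closest earlier work is that of Horinaga and Ma \cite{HM}.
They used Arthur's multiplicity formula to construct holomorphic forms of non-top degree
for lattices of discriminant $-2$ and signature $(2,d)$ with $d\geq 25$.
We follow them in the translation to automorphic representations.
Arthur's classification and theta lifts had been applied to the moduli of $K3$ surfaces in \cite{BLMM}.
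In \cite{HM} the level is hyperspecial at every prime, whereas $\Gamma_{g}$ has arbitrary ramification.
We deal with this by showing that the non-tempered part of the relevant parameters is nevertheless essentially unramified,
so that the classification of Chenevier and Lannes \cite{CL} applies.
For this we restrict to hyperplanes.
Restriction of holomorphic forms to Shimura subvarieties goes back to \cite{Oda}, \cite{CV},
and the effect of restriction on non-tempered spectrum is the subject of \cite{BS}, \cite{Ven}.
The comparison of parameters with the degree of theta series is modeled on \cite{CL}.
Our relations are relatives of the classical one between the theta series of $2E_{8}$ and $D_{16}^{+}$ in degree $3$ (\cite{Kn1}).

Like \cite{HM}, this paper depends on Arthur's classification \cite{Art}, \cite{AGIKMS},
and thus on the twisted weighted fundamental lemma, a proof of which is given in the recent preprint \cite{HD}.
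We do not treat the general lattice polarizations that are also considered in \cite{Ma}.

The proofs occupy \S \ref{sec: proof}.
In \S \ref{ssec: Arthur} we state the results that we quote.
In \S \ref{ssec: restriction} we bound the ramification.
In \S \ref{ssec: definite} we prove the vanishing and identify the $17$-forms with certain functions on the sets $\cX_{N}$.
In \S \ref{ssec: theta} we pass from these functions to theta relations, which proves Theorem \ref{thm: main}.
Theorem \ref{thm: genera} is proved in \S \ref{ssec: genera}.

All lattices are even, $Q(x)=(x,x)/2$, and $U$ is the hyperbolic plane.
By \emph{Witt's theorem} we mean also its integral version:
an isometry between primitive, possibly degenerate, sublattices of a unimodular $\Z_{p}$-lattice
extends to the whole lattice (\cite{Kn2} \S 4; $p=2$ is allowed).

\section{Proof}\label{sec: proof}

\subsection{Arthur parameters}\label{ssec: Arthur}

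We put $N=g-1$.
Let $\Lambda_{V}$ be the $K3$ lattice and let $\Lambda_{W}=2E_{8}$ be positive-definite.
In each of them we fix a primitive vector of norm $2N$, denoted in both cases by $v$.
Let $V\subset \Lambda_{V}\otimes \Q$ and $W\subset \Lambda_{W}\otimes \Q$ be its orthogonal complements.
Their signatures are $(2,19)$ and $(15,0)$.
The letter $Y$ stands for $V$ or $W$, and accordingly $r=10$ or $7$.
For every prime $p$ we have $\Lambda_{Y,p}\simeq (r+1)U$ with $v$ in one summand, so that
\begin{equation}\label{eqn: local lattice}
Y_{p}\cap \Lambda_{Y,p}\simeq rU\oplus \langle -2N \rangle.
\end{equation}
Thus $\SO(Y)$ is split of rank $r$ at every prime, and $V_{p}\simeq W_{p}\oplus 3U$.

We regard $\Or(Y)$ as the stabilizer of $v$,
and let $K_{Y}=\prod_{p}K_{Y,p}\subset \Or(Y)(\Af)$ be the stabilizer of $\Lambda_{Y}$.
By Witt's theorem, $\Or(Y_{p})/K_{Y,p}$ is the set of unimodular lattices in $Y_{p}\oplus \Q_{p}v$ containing $v$ as a primitive vector.
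If $\cD^{\pm}$ is the union of the period domain $\cD$ and its conjugate, then
\begin{align*}
\Gamma_{g}\backslash \cD & = \Or(V)(\Q)\backslash \cD^{\pm}\times \Or(V)(\Af)/K_{V}, \\
\cX_{N} & = \Or(W)(\Q)\backslash \Or(W)(\Af)/K_{W}.
\end{align*}
Since each $K_{Y,p}$ contains a reflection,
forms and functions on these spaces are determined by their restrictions to $\SO(Y)(\Af)$.

Let $\cA_{N}$ be the space of functions on $\cX_{N}$, and let $\cH^{k}=H^{0}(\cD, \Omega^{k})^{\Gamma_{g}}$.
From now on $0<k\leq 18$.
The elements of $\cH^{k}$ extend to smooth compactifications (\cite{Pom}),
and $H^{0}(\Fbar, \Omega^{k})\simeq \cH^{k}$ by \cite{Ma}.
A holomorphic form that extends is square-integrable, because the invariant metric has Poincar\'e growth (\cite{Mum}).
So $\cH^{k}$ is the space of $L^{2}$ harmonic $(k,0)$-forms, which is computed by the discrete spectrum (\cite{BG}).
Using $\Or(Y)=\SO(Y)\times \{ \pm 1\}$, we obtain
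\begin{align}
\cH^{k} & \simeq \bigoplus_{\pi}\bigoplus_{\eta} H^{k,0}(\pi_{\infty})\otimes \bigotimes_{p}(\pi_{p}^{\eta_{p}})^{K_{V,p}}, \label{eqn: spectral V} \\
\cA_{N} & \simeq \bigoplus_{\sigma}\bigoplus_{\eta} \bigotimes_{p}(\sigma_{p}^{\eta_{p}})^{K_{W,p}}. \label{eqn: spectral W}
\end{align}
Here $\pi$ and $\sigma$ run with multiplicity over the discrete automorphic representations of $\SO(V)$ and $\SO(W)$
whose infinitesimal character is that of the trivial representation.
The index $\eta=(\eta_{p})$ runs over families of signs, almost all $+1$, with product $+1$.
The representation $\pi_{p}^{\eta_{p}}$ is the extension of $\pi_{p}$ to the orthogonal group in which $-1$ acts by $\eta_{p}$.

We will also use $\SO(Y')$, where $Y'$ is a hyperplane of $W$ or a hyperplane of signature $(2,18)$ in $V$.
The groups $\SO(Y)$ and $\SO(Y')$ are quasi-split at all primes and have discrete series at infinity.
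Hence Arthur's classification holds for their discrete automorphic representations with the above infinitesimal character (\cite{Ta2}).
Such a representation $\pi$ has a parameter
\begin{equation*}
\psi=\boxplus_{i}\, \tau_{i}[b_{i}], \qquad \textstyle \sum_{i}n_{i}b_{i}=2r,
\end{equation*}
where $\tau_{i}$ is a self-dual cuspidal representation of $\GL_{n_{i}}$.
We call the $\tau_{i}[b_{i}]$ the \emph{blocks}, and write $[b]$ for $1[b]$.
The \emph{weights} of $\tau$ are the eigenvalues $w$ of its infinitesimal character,
and those of $\tau[b]$ are the numbers $w+(b-1)/2-j$ with $0\leq j<b$.
The weights of $\psi$ are $\pm 1/2, \dots, \pm (r-1/2)$ for $Y$, and $\pm 0, \pm 1, \dots, \pm (r-1)$ for $Y'$.
For $Y$, the representation $\tau_{i}$ is symplectic if $b_{i}$ is odd and orthogonal if $b_{i}$ is even.
For $Y'$ it is the other way around.
The Hecke operators at almost all primes decompose $\cH^{k}$ and $\cA_{N}$ into \emph{$\psi$-parts} (\cite{JS}),
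and we say that $\psi$ \emph{occurs} if its part is nonzero.
We use the following results.

\smallskip
(A1) \emph{Satake parameters.}
Let $p$ be a prime at which the group is split, or any sufficiently large prime.
If $\pi_{p}$ is unramified, then so are all $\tau_{i,p}$ (\cite{Art}; \cite{Ta1} Lemma 4.1.1).
The eigenvalues of the Satake parameter $c(\pi_{p})\in \GL_{2r}(\C)$ are then $\alpha p^{(b_{i}-1)/2-j}$, $0\leq j<b_{i}$,
where $\alpha$ runs over the Satake eigenvalues of $\tau_{i,p}$.
We have $|\alpha|<p^{1/2}$ (\cite{JS}).
For $Y$, the $\tau_{i}$ are tempered at all primes (\cite{Car}).

\smallskip
(A2) \emph{Multiplicity formula for $Y$.}
Let $s_{i}$ be the element of the dual group acting by $-1$ on the $i$-th block and by $1$ on the others.
The part of the discrete spectrum with parameter $\psi$ is the sum of those members $\otimes \pi_{p}$ of the packet of $\psi$ that satisfy
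\begin{equation}\label{eqn: AMF}
\langle s_{i}, \pi_{\infty}\rangle \prod_{p<\infty}\langle s_{i}, \pi_{p}\rangle
= \prod_{j\ne i}\varepsilon(\tau_{i}\times \tau_{j})^{\min(b_{i}, b_{j})}
\end{equation}
for all $i$ (\cite{Ta2}; see \cite{CL} \S 8.3 for the right hand side).
The root number $\varepsilon(\tau_{i}\times \tau_{j})$ is a sign, and equals $1$ if $b_{i}\equiv b_{j}$ mod $2$ (\cite{Art} Theorem 1.5.3).
The local character $\langle \cdot, \pi_{p}\rangle$ factors through the component group of the centralizer of $\psi_{p}$.

\smallskip
(A3) \emph{The real place.}
The packets at infinity are those of Adams and Johnson (\cite{Ta2} \S 3; compare \cite{CL} \S 8.5 and \cite{HM} \S 6).
Let $J_{i}\subset \{1, \dots, r\}$ be the set of $j$ such that $j-1/2$ is a weight of $\tau_{i}[b_{i}]$,
and put $\nu_{i}=\prod_{j\in J_{i}}(-1)^{j}$.
For $W$, the packet consists of the trivial representation, whose character is $s_{i}\mapsto \nu_{i}$.
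For $V$, the members are indexed by the summand of $\psi_{\infty}$ that carries the positive plane,
and the sign $\nu_{i}$ of the corresponding block is reversed.
Number the blocks so that $10\in J_{1}$.
By \cite{VZ}, the packet has a member with $H^{k,0}(\pi_{\infty})\ne 0$ if and only if $k=20-b_{1}$.
This member is unique, with Levi subgroup $\mathrm{U}(1, b_{1}-1)\times (\textrm{compact})$, and
\begin{equation*}
\dim H^{k,0}(\pi_{\infty})=1, \qquad \langle s_{1}, \pi_{\infty}\rangle=-\nu_{1}, \qquad \langle s_{i}, \pi_{\infty}\rangle=\nu_{i} \quad (i>1).
\end{equation*}
In this case the largest weight of $\tau_{1}$ is $k/2$.

\smallskip
(A4) \emph{Induction.}
Let $\psi_{p}=\chi[3]\oplus \chi^{-1}[3]\oplus \psi'_{p}$, where $\chi$ is a unitary character and $\psi'_{p}$ is a bounded parameter for $\SO(W_{p})$.
Then $\psi_{p}$ and $\psi'_{p}$ have the same component group.
The members of the packet of $\psi_{p}$ are the constituents of the representations
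$\Ind (\chi \circ \det \otimes \, \sigma_{p})$ induced from $\GL_{3}\times \SO(W_{p})$,
for $\sigma_{p}$ in the packet of $\psi'_{p}$, and they have the same character as $\sigma_{p}$ (\cite{Art} \S 2.4).

\smallskip
(A5) \emph{Galois representations.}
Let $\tau=\tau_{i}$, and let $a\in \frac{1}{2}\Z$ be such that $w+a\in \Z$ for the weights $w$ of $\tau$.
For every prime $\ell$ and $\bar{\Q}_{\ell}\simeq \C$ there is a semisimple $\ell$-adic representation of $\mathrm{Gal}(\bar{\Q}/\Q)$
which is unramified, with Frobenius eigenvalues $\alpha p^{a}$, at every $p\ne \ell$ where $\tau$ is unramified.
If the weights of $\tau$ are distinct, this is \cite{BLGGT} Theorem 2.1.1.
In that case the Hodge--Tate weights are the $w+a$ up to a common sign,
the representation is unramified at $p\ne \ell$ only if $\tau_{p}$ is (\cite{Car}),
and it is irreducible for infinitely many $\ell$ (\cite{PT} Theorem D).
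Otherwise we are in the case of $Y'$, and $\tau$ is orthogonal with integral weights, of which only $0$ is repeated, twice.
Then $\tau$ is, up to twist, weakly regular and odd in the sense of \cite{FP} \S 9,
and the existence is \cite{BP} Theorem 6.11.2 (see also \cite{GK}).

\smallskip
(A6) \emph{Level one.}
If $\tau_{i}$ is unramified at all primes and its weights are at most $9$,
then $\tau_{i}$ is one of $1, \Delta_{11}, \Delta_{15}, \Delta_{17}$ (\cite{CL} Theorem F).
Here $\Delta_{w}$ is generated by the elliptic cusp form of level one and weight $w+1$.
It has weights $\pm w/2$ and root number $(-1)^{(w+1)/2}$.

\subsection{Restriction to hyperplanes}\label{ssec: restriction}

We say that a hyperplane $Y'=u^{\perp}$ of $Y$ is \emph{$p$-split} if $Y'_{p}\cap \Lambda_{Y,p}\simeq rU$.
Then $\SO(Y'_{p}\cap \Lambda_{Y,p})$ is a hyperspecial subgroup of $\SO(Y'_{p})$ contained in $K_{Y,p}$.
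By \eqref{eqn: local lattice} this is a nonempty $p$-adically open condition on $u$.
Hence the rational vectors $u$ that satisfy it are dense in $Y_{\R}$.

\begin{lemma}\label{lem: branching}
Let $q$ be a prime at which $\SO(Y')$ is unramified.
Let $\pi, \pi'$ be irreducible unramified representations of $G=\SO(Y_{q})$ and $G'=\SO(Y'_{q})$ with $\mathrm{Hom}_{G'}(\pi, \pi')\ne 0$.
If $\beta\ne \pm 1$ and both $\beta q^{1/2}$ and $\beta q^{-1/2}$ are eigenvalues of $c(\pi)$, then $\beta$ is an eigenvalue of $c(\pi')$.
\end{lemma}

\begin{proof}
Let $\chi$ be the unramified character with $\chi(q)=\beta$.
The two given eigenvalues are neither equal nor inverse to each other.
Hence $\pi$ is a subquotient of a representation $\Pi=\Ind(\chi\circ \det \otimes \, \pi_{0})$
induced from the stabilizer of an isotropic plane, whose modulus character is $|\det|^{2r-2}$.
The group $G'$ has two orbits on the isotropic planes $I\subset Y_{q}$, which give a two-step filtration of $\Pi|_{G'}$.

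The closed orbit consists of the planes $I\subset Y'_{q}$.
Their stabilizers in $G'$ are parabolic with modulus character $|\det|^{2r-3}$.
So this piece is induced from $(\chi|\cdot|^{1/2})\circ \det$ and a smooth representation of the orthogonal factor.
The Satake eigenvalues of this character of $\GL_{2}$ are $\beta$ and $\beta/q$.

The open orbit contains $I=\langle e, u+y\rangle$, where $e, y\in Y'_{q}$.
The stabilizer of $I$ lies in the parabolic subgroup of $G'$ fixing the line $\langle e \rangle$, which has modulus character $|\cdot|^{2r-2}$.
It contains the factor $\GL_{1}$ and the whole unipotent radical, and both act trivially on $I^{\perp}/I$.
By induction in stages, this piece is induced from $\chi$ and a smooth representation of the orthogonal factor.

Let $T$ be the spherical Hecke operator of $G'$ with Satake transform $\det(\beta-c)$.
It kills the spherical vectors of both pieces.
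Therefore $T^{2}$ kills the spherical vectors of $\Pi|_{G'}$, and hence that of $\pi'$.
\end{proof}

\begin{proposition}\label{prop: level one}
Let $\tau[b]$ be a block of a parameter $\psi$ occurring in $\cH^{k}$ or $\cA_{N}$.
Suppose that $b\geq 3$, or that $b=2$ and $\tau$ is not a character.
Then $\tau$ is one of $1, \Delta_{11}, \Delta_{15}, \Delta_{17}$.
\end{proposition}

\begin{proof}
The weights of $\tau$ are at most $9$.
By (A6), it suffices to show that $\tau$ is unramified at any given prime $p$.

We first find a nonzero restriction to a $p$-split hyperplane.
Let $\omega\ne 0$ lie in the $\psi$-part of $\cH^{k}$, and take a point of $\cD$ where $\omega\ne 0$.
The tangent space there is the complexification of a negative-definite subspace of $V_{\R}$ of dimension $19>k$.
So $\omega$ has nonzero restriction to the subdomain of $u^{\perp}$ for some negative vector $u\in V_{\R}$.
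This is an open condition on $u$, so we may assume that $Y'=u^{\perp}$ is rational and $p$-split.
The restrictions of $\omega$ and of its $\SO(V)(\Af)$-translates extend to smooth compactifications, and so are square-integrable.
Next let $f\ne 0$ lie in the $\psi$-part of $\cA_{N}$, and let $Y'$ be any $p$-split hyperplane of $W$.
By weak approximation there is $h\in \SO(W)(\Af)$ with $h_{p}=1$ and $f(h)\ne 0$.
The right translate of $f$ by $h$ has nonzero restriction to $\SO(Y')(\Af)$.

In both cases we project the restriction to an irreducible summand.
We obtain a discrete automorphic representation $\pi'$ of $\SO(Y')$, with the infinitesimal character of the trivial representation,
such that $\pi'_{p}$ is unramified and $\mathrm{Hom}_{\SO(Y'_{q})}(\pi_{q}, \pi'_{q})\ne 0$ for almost all $q$.
Here $\pi_{q}$ is the unramified representation attached to $\psi$.

Let $\xi$ be the $\ell$-adic representation attached by (A5) to $\tau$ and $a=(b-2)/2$.
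We choose $\ell\ne p$ so that $\xi$ is irreducible.
By our assumption on $\tau[b]$, it has a nonzero Hodge--Tate weight, and so its image is infinite.
By (A1) and (A5), there is also a semisimple $\ell$-adic representation $\xi'$, unramified at $p$,
whose Frobenius eigenvalues at almost all $q$ are the eigenvalues of $c(\pi'_{q})$.
Let $\mathcal{G}$ be the Zariski closure of the image of $\xi\oplus \xi'$, a reductive group.
Lemma \ref{lem: branching} shows that the following holds when $\gamma$ is a Frobenius element at almost any prime:
\begin{equation}\label{eqn: eigenvalues}
\textrm{every eigenvalue} \ne \pm 1 \textrm{ of } \xi(\gamma) \textrm{ is an eigenvalue of } \xi'(\gamma).
\end{equation}
If $\Phi$ is the characteristic polynomial of $\xi'(\gamma)$, this says that $(\xi(\gamma)^{2}-1)\Phi(\xi(\gamma))$ is nilpotent.
It is a closed condition, so by the Chebotarev theorem \eqref{eqn: eigenvalues} holds for all $\gamma\in \mathcal{G}$.

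Let $Z\subset \mathcal{G}$ be the kernel of $\xi'$.
It is normal, hence reductive, and its elements have only the eigenvalues $\pm 1$.
So $Z$ is finite, and it centralizes a maximal torus $S$ of $\mathcal{G}^{0}$.
Let $\lambda\ne 1$ be a weight of $S$ on $\xi$.
Suppose that some $z\in Z$ has the eigenvalue $-1$ on this weight space.
Applying \eqref{eqn: eigenvalues} to $zt$, we see that $-\lambda(t)$ is an eigenvalue of $\xi'(t)$ for generic $t\in S$, and so for all $t\in S$.
This is false at $t=1$.
Hence $Z$ has a nonzero fixed vector in $\xi$, and by irreducibility it acts trivially.
The inertia group at $p$ maps into $Z$, so $\xi$ is unramified at $p$.
By (A5), so is $\tau$.
\end{proof}

The largest weight of $\Delta_{11}[b]$ is $(10+b)/2$. We therefore have the following.

\begin{corollary}\label{cor: long}
If $\psi$ occurs in $\cH^{k}$ or $\cA_{N}$, then a block of $\psi$ with $b\geq 4$ whose weights are at most $13/2$ is equal to $[b]$, with $b$ even.
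There is at most one such block, since each has the weight $1/2$.
\end{corollary}

\subsection{Passage to the definite group}\label{ssec: definite}

We call a parameter for $\SO(W)$ \emph{short} if all $b_{i}\leq 3$, and \emph{long} otherwise.
This gives a decomposition $\cA_{N}=\cA_{N}^{\rm short}\oplus \cA_{N}^{\rm long}$.

\begin{proposition}\label{prop: definite}
We have $\cH^{k}=0$ for $k\ne 17$, and $\cH^{17}\simeq \bigoplus_{e^{2}\mid N}\cA_{N/e^{2}}^{\rm short}$.
\end{proposition}

We need a local computation.
For $p^{2j}\mid N$, let $K_{W,p}^{(j)}\subset \Or(W_{p})$ be the stabilizer of a unimodular lattice containing $v/p^{j}$ as a primitive vector.

\begin{lemma}\label{lem: fixed vectors}
Let $\chi$ be an unramified character of $\Q_{p}^{\times}$ and $\sigma$ a smooth representation of $\Or(W_{p})$.
For the induction from $\GL_{3}\times \Or(W_{p})$ to $\Or(V_{p})$ we have
\begin{equation*}
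\Ind(\chi\circ \det \otimes \, \sigma)^{K_{V,p}}\simeq \bigoplus_{p^{2j}\mid N}\sigma^{K_{W,p}^{(j)}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $I\subset V_{p}$ be an isotropic subspace of dimension $3$, and $\mathcal{P}\subset \Or(V_{p})$ its stabilizer.
Taking $I^{\perp}$ in $V_{p}\oplus \Q_{p}v$, we identify $I^{\perp}/I$ with $W_{p}\oplus \Q_{p}v$.
We denote the image of $v$ there by $\bar{v}$.
To a lattice $\Lambda\in \Or(V_{p})/K_{V,p}$ we attach $\bar{\Lambda}=(\Lambda\cap I^{\perp})/(\Lambda\cap I)$.
This is a unimodular lattice containing $\bar{v}$, not necessarily primitively.

Choose a splitting $\Lambda\simeq 3U\oplus \bar{\Lambda}$ in which $\Lambda\cap I$ has basis $e_{1}, e_{2}, e_{3}$,
with $e_{i}$ a standard isotropic vector of the $i$-th copy of $U$.
Then $v=x+\bar{v}$ with $x\in \Lambda\cap I$.
We can arrange that $x=e_{1}$.
Indeed, if $\bar{v}$ is not primitive, then $x$ is primitive and we change the basis.
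If $\bar{v}$ is primitive, we replace the summand $\bar{\Lambda}$ by the graph of a suitable homomorphism $\bar{\Lambda}\to \Lambda\cap I$.
Hence two lattices with the same $\bar{\Lambda}$ differ by an element of the kernel of $\mathcal{P}\to \Or(W_{p})$.
Using the graph of a linear map $I^{\perp}/I\to I$ in the same way, we see that every unimodular lattice containing $\bar{v}$ arises as some $\bar{\Lambda}$.

It follows that the double cosets $\mathcal{P}\backslash \Or(V_{p})/K_{V,p}$ correspond to the $\Or(W_{p})$-orbits of the lattices $\bar{\Lambda}$,
and that the stabilizer of $\Lambda$ in $\mathcal{P}$ maps onto the stabilizer of $\bar{\Lambda}$.
By Witt's theorem these orbits are classified by the exact power $p^{j}$ dividing $\bar{v}$.
Finally, $\chi\circ \det$ and the modulus character are trivial on compact subgroups of $\mathcal{P}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: definite}]
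Let $\psi$ occur in $\cH^{k}$.
By (A3) we have $b_{1}=20-k\geq 2$, and $\tau_{1}$ has largest weight $k/2>0$.
Proposition \ref{prop: level one} gives $k\in \{ 11, 15, 17\}$ and $\tau_{1}=\Delta_{k}$.
In particular $b_{1}$ is odd, and the other blocks have weights at most $13/2$.

We examine \eqref{eqn: AMF} for $i=1$.
At every prime, the parameter of $\Delta_{k}$ is $\chi_{p}\oplus \chi_{p}^{-1}$ with $\chi_{p}$ unitary and unramified.
So $s_{1}$ lies in a one-dimensional torus centralizing $\psi_{p}$, and $\langle s_{1}, \pi_{p}\rangle=1$.
We have $J_{1}=\{ k-9, \dots, 10\}$, whose sum is $54, 40, 27$ for $k=11, 15, 17$.
Thus the left hand side of \eqref{eqn: AMF} is $-1, -1, +1$ respectively.

On the right hand side, a factor can differ from $1$ only if $b_{j}$ is even and $b_{j}>b_{1}$.
By Corollary \ref{cor: long} there is at most one such block, and it has $\tau_{j}=1$.
Its factor is the root number of $\Delta_{k}$, which is $+1, +1, -1$ respectively.
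This excludes $k=11$ and $k=15$.
For $k=17$ it shows, again by Corollary \ref{cor: long}, that
\begin{equation*}
\psi=\Delta_{17}[3]\boxplus \psi'
\end{equation*}
with $\psi'$ a short parameter for $\SO(W)$.

Conversely, let $\psi'$ be short and define $\psi$ by this formula.
Then \eqref{eqn: AMF} holds for $i=1$.
For $i>1$ we have $\varepsilon(\tau_{i}\times \Delta_{17})^{\min(b_{i},3)}=1$, because $b_{i}$ is odd or equal to $2$.
So by (A3) and (A4), the remaining conditions \eqref{eqn: AMF} for $\psi$ are exactly the conditions for $\psi'$.
Note also that $-1\in \Or(V_{p})$ acts on $\Ind(\chi_{p}\circ \det \otimes \, \sigma_{p}^{\eta_{p}})$ by $\eta_{p}$.
Hence \eqref{eqn: spectral V} becomes
\begin{equation*}
\cH^{17}\simeq \bigoplus_{\sigma}\bigoplus_{\eta}\bigotimes_{p}\Ind(\chi_{p}\circ \det \otimes \, \sigma_{p}^{\eta_{p}})^{K_{V,p}},
\end{equation*}
where $\sigma$ runs over the representations in \eqref{eqn: spectral W} with short parameter.
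We conclude by Lemma \ref{lem: fixed vectors} and by \eqref{eqn: spectral W} for the vectors $v/e$.
\end{proof}

\subsection{Theta relations}\label{ssec: theta}

Let $\cM_{m}$ be the class of positive-definite lattices $M$ of rank $16$
such that $M^{\vee}/M$, with the form $2Q$ mod $2$, is the split quadratic space $\F_{2}^{2m}$.
Let $m\geq 1$.
The unimodular overlattices $\Lambda$ of $M$ correspond to the maximal totally singular subspaces of $M^{\vee}/M$.
These fall into two families, to which we give the signs $\sg(\Lambda)=\pm 1$.
For $y\in M_{\R}$ we put
\begin{equation*}
R(M, y)=\sum_{\Lambda\supset M}\sg(\Lambda)\, [\Lambda, y].
\end{equation*}
This is a formal combination of isometry classes of pairs, defined up to an overall sign.
Let $\cR'_{N}\subset \C\cX_{N}$ be spanned by the $R(M, y)$
with $M\in \cM_{6}$ and $y\in M$ a vector of norm $2N$ that is primitive in $M^{\vee}$.

\begin{proposition}\label{prop: theta}
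We have $\cR_{N}=\cR'_{N}$, and the annihilator of this space in $\cA_{N}$ is $\cA_{N}^{\rm long}$.
\end{proposition}

A subspace of dimension at most $5$ of $\F_{2}^{12}$ lies in equally many maximal totally singular subspaces from each family.
So for $M\in \cM_{6}$ the contribution of each $x\in (M^{\vee})^{5}$ to $\sum \sg(\Lambda)\theta_{\Lambda, y}$ cancels, and $\cR'_{N}\subset \cR_{N}$.
Proposition \ref{prop: theta} is therefore a consequence of the next two lemmas.

\begin{lemma}\label{lem: long}
$\cA_{N}^{\rm long}$ annihilates $\cR_{N}$.
\end{lemma}

\begin{proof}
For $j\leq 5$, a rational symmetric $j\times j$ matrix $B$, and a Schwartz function $\varphi$ on $W(\Af)^{j}$, we put
\begin{equation*}
\Theta_{B, \varphi}(h)=\sum_{x\in W^{j}, \; ((x_{a}, x_{b}))=B}\varphi(h^{-1}x), \qquad h\in \Or(W)(\Af).
\end{equation*}
These functions span a subrepresentation $\mathcal{I}$ of the space of smooth functions on $\Or(W)(\Q)\backslash \Or(W)(\Af)$.

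\begin{claim}
$\cA_{N}^{\rm long}\subset \mathcal{I}$.
\end{claim}

\begin{proof}
It suffices to show that an irreducible subrepresentation $\sigma$ with a $K_{W}$-fixed vector and a long parameter is not orthogonal to $\mathcal{I}$.
By Corollary \ref{cor: long}, the parameter has one block $[b]$ with $b\geq 4$, and all other blocks have $b_{i}\leq 3$.
By (A1), the partial standard $L$-function of $\sigma$ has its rightmost pole at $s=(b+1)/2=15/2-j$, where $j=7-b/2\leq 5$.
By \cite{GJS} Theorem 1.1, such a pole implies that $\sigma\otimes \epsilon$ has nonzero theta lift to $\mathrm{Mp}_{2j}$
for some automorphic sign character $\epsilon$,
that is, for the product of the local determinants over an even number of places.
(For $j=0$ this only says that $\sigma$ is such a character.)

Suppose that $\epsilon_{p}=\det$ for a prime $p$.
Since $\sigma_{p}$ has a $K_{W,p}$-fixed vector, there is a nonzero Schwartz function on $W_{p}^{j}$ on which $K_{W,p}$ acts by $\det$.
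But for any $x\in W_{p}^{j}$, the orthogonal complement of $v, x_{1}, \dots, x_{j}$ in $\Lambda_{W,p}$ is primitive of rank at least $10>8$.
So it contains a vector $y$ with $Q(y)$ a unit.
The reflection in $y$ lies in $K_{W,p}$ and fixes $x$, and therefore the function vanishes at $x$.
This contradiction shows that $\epsilon$ is trivial at all primes, hence also at infinity.

Thus $\sigma$ itself has a nonzero theta lift.
The group $\Or(W_{\R})$ is transitive on the tuples with a given Gram matrix.
Averaging the theta kernel over it, we find that $\sigma$ is not orthogonal to some $\Theta_{B, \varphi}$.
\end{proof}

It remains to show that $\Theta_{B, \varphi}$ annihilates $\cR_{N}$ when $\varphi$ is $K_{W}$-invariant.
Let $F$ be a positive-definite lattice of rank at most $6$ with a marked vector of norm $2N$.
Let $n_{F}(\Lambda, v)$ be the number of embeddings $F\to \Lambda$ that send the marked vector to $v$,
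and $n_{F}^{*}(\Lambda, v)$ the number of primitive ones.
The function $n_{F}$ on $\cX_{N}$ is zero if the marked vector is not primitive, and otherwise it is a Fourier coefficient of $\theta_{\Lambda, v}$.
We have $n_{F}=\sum n_{F'}^{*}$, the sum being over the overlattices $F'$ of $F$ of finite index.
By inversion, every $n_{F}^{*}$ annihilates $\cR_{N}$.

Since $W$ is definite, a tuple $x$ with Gram matrix $B$ is the same as an isometric embedding
$\iota\colon E\to W\oplus \Q v$ fixing $v$, where $E=(\Q^{j}, B)/\mathrm{rad} \oplus \Q v$.
Put $\Lambda=h\Lambda_{W}$ and $F=\iota^{-1}(\Lambda)\subset E$.
Then $h_{p}^{-1}\iota$ is a primitive embedding $F_{p}\to \Lambda_{W,p}$ fixing $v$.
By Witt's theorem any two such embeddings differ by an element of $K_{W,p}$.
So $\varphi(h^{-1}x)$ depends only on the lattice $F\subset E$, and $\Theta_{B, \varphi}$ is a linear combination of the $n_{F}^{*}$.
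\end{proof}

\begin{lemma}\label{lem: short}
The annihilator of $\cR'_{N}$ is contained in $\cA_{N}^{\rm long}$.
\end{lemma}

\begin{proof}
A function annihilates $\cR'_{N}$ if and only if it is killed by certain linear combinations of right translations by elements of $\Or(W_{2})$.
So the annihilator is stable under the Hecke operators at the primes not dividing $2N$, and it is the sum of its $\psi$-parts.
Suppose that it contains a function $f\ne 0$ in the $\psi$-part, with $\psi$ short.

We fix a $2$-split hyperplane $W'\subset W$,
and a prime $q\nmid 2N$ such that $W'$ is also $q$-split.
Let $T$ be the spherical Hecke operator of $\SO(W'_{q})$ with Satake transform
\begin{equation*}
\hat{T}(c)=\det(1-q^{-2}c\otimes c).
\end{equation*}

\begin{claim}
$Tf=0$.
\end{claim}

\begin{proof}
Let $h\in \SO(W)(\Af)$ with $h_{2}=h_{q}=1$, and put $f_{h}(h')=f(h'h)$ for $h'\in \SO(W')(\Af)$.
Consider a nonzero component of $f_{h}$ in an irreducible automorphic representation $\sigma'$.
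It is spherical at $2$ and $q$.
By translation it defines an $\SO(W'_{2})$-equivariant map $\Psi$ from the set of unimodular lattices of $W'_{2}$ to $\sigma'_{2}$.
We have $\Lambda_{W,2}=U\oplus (W'_{2}\cap \Lambda_{W,2})$ with $v\in U$.
So the assumption on $f$ implies that $\sum_{\Lambda\supset M}\sg(\Lambda)\Psi(\Lambda)=0$
for every lattice $M\simeq 6U(2)\oplus U$ in $W'_{2}$.

Let $e_{1}, f_{1}, \dots, e_{7}, f_{7}$ be a hyperbolic basis of $W'_{2}\cap \Lambda_{W,2}$,
and take the Borel subgroup defined by the flag $e_{1}, e_{2}, \dots$.
We embed $\sigma'_{2}$ in an unramified principal series and compose $\Psi$ with evaluation at the identity.
Up to a nonzero scalar, the resulting function is invariant under the unipotent radical and takes the value
$\prod_{i}(2^{i-7}t_{i})^{\lambda_{i}}$ on $\langle 2^{\lambda_{i}}e_{i}, 2^{-\lambda_{i}}f_{i}\rangle$.
Here the $t_{i}^{\pm 1}$ are the eigenvalues of $c(\sigma'_{2})$.
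Take $M=\langle 2e_{1}, \dots, 2e_{6}, e_{7}, f_{1}, \dots, f_{7}\rangle$.
Its unimodular overlattices form Bruhat cells indexed by the subsets $J\subset \{ 1, \dots, 6\}$.
On the cell of $J$, the vector $\lambda$ is the indicator function of $J$ and the sign is $(-1)^{|J|}$.
This cell has $\prod_{i\in J}2^{6-i}$ elements.
The vanishing of the alternating sum thus reads
\begin{equation*}
\prod_{i=1}^{6}(1-t_{i}/2)=0.
\end{equation*}

So $2$ is an eigenvalue of $c(\sigma'_{2})$.
By (A1), the parameter of $\sigma'$ has a block with $b\geq 3$.
Hence $c(\sigma'_{q})$ has two eigenvalues with ratio $q^{2}$.
Its eigenvalues are stable under inversion, so $\hat{T}(c(\sigma'_{q}))=0$.
As this holds for all components of $f_{h}$, we get $(Tf)(h)=(Tf_{h})(1)=0$.
By weak approximation at $2$ and $q$, the claim follows.
\end{proof}

We show that this contradicts the decay of matrix coefficients.
We use the standard facts on spherical functions from \cite{Mac}, and $C$ denotes various constants.
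For $h\in \SO(W_{q})$ we have $\langle hf, f\rangle=\phi(h)\langle f, f\rangle$,
where $\phi$ is the zonal spherical function attached to $\psi$.
The groups $\SO(W_{q})$ and $\SO(W'_{q})$ share a split maximal torus.
For a cocharacter $\lambda\in \Z^{7}$, put $|\lambda|=\sum |\lambda_{i}|$,
and let $\varrho(\lambda)$, $\varrho'(\lambda)$ be the half sums of $|\langle \alpha, \lambda\rangle|$ over the positive roots $\alpha$ of the two groups.
Then $\varrho(\lambda)=\varrho'(\lambda)+|\lambda|/2$.
Since $\psi$ is short, its Satake eigenvalues have absolute value at most $q$. Hence
\begin{equation*}
|\phi(\lambda(q))|\ll (1+|\lambda|)^{C}q^{|\lambda|-\varrho(\lambda)}.
\end{equation*}
The double coset of $\lambda(q)$ in $\SO(W'_{q})$ has volume $\ll q^{2\varrho'(\lambda)}$.
So if $B_{m}\subset \SO(W'_{q})$ is the union of the double cosets with $|\lambda|\leq m$, then
\begin{equation}\label{eqn: decay}
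\| \phi \|_{L^{2}(B_{m})}\ll m^{C}q^{m/2}.
\end{equation}

Now let $S_{m}$ be the Hecke operator of $\SO(W'_{q})$ with Satake transform
\begin{equation*}
\hat{S}_{m}(c)=1-\hat{T}(c)\sum_{j<m}q^{-2j}\, \mathrm{tr}\, \mathrm{Sym}^{j}(c\otimes c).
\end{equation*}
By the claim, $S_{m}f=f$.
The monomials $t^{\lambda}$ in $\hat{S}_{m}$ have $|\lambda|\leq 2m+C$, so $S_{m}$ is supported in $B_{2m+C}$.
For unitary $c$ the full series over $j$ converges to $\hat{T}(c)^{-1}$, and so $|\hat{S}_{m}(c)|\ll m^{C}q^{-2m}$.
The Plancherel formula gives $\| S_{m}\|_{L^{2}}\ll m^{C}q^{-2m}$.
By \eqref{eqn: decay} and the Cauchy--Schwarz inequality,
\begin{equation*}
1=\frac{\langle S_{m}f, f\rangle}{\langle f, f\rangle}=\int_{\SO(W'_{q})}S_{m}\phi \ll m^{C}q^{-m}.
\end{equation*}
This is absurd for large $m$.
\end{proof}

This proves Proposition \ref{prop: theta}.
In particular $\cR_{N}$ is dual to $\cA_{N}^{\rm short}$.
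Together with Proposition \ref{prop: definite}, this proves Theorem \ref{thm: main}.

\subsection{The genera}\label{ssec: genera}

The lattices in $\cM_{m}$ are the lattices $\{ z\in \Lambda \mid (z, X)\subset 2\Z\}$,
where $\Lambda=2E_{8}$ or $D_{16}^{+}$ and $X\subset \Lambda/2\Lambda$ is totally singular of dimension $m$.
Over $\Z_{2}$ they become $mU(2)\oplus (8-m)U$.
Hence for $M\in \cM_{m}$ we have
\begin{equation*}
P:=\sqrt{2}M^{\vee}\in \cM_{8-m}, \qquad M=\sqrt{2}P^{\vee}.
\end{equation*}
By a root we mean a vector of norm $2$.
The reflection in a root $\alpha$ of $P$ acts on $M^{\vee}/M$ as the transvection in the nonsingular vector $\alpha/\sqrt{2}$,
and so it exchanges the two families of overlattices.
Therefore $R(M, y)=0$ unless $y$ is \emph{regular}, that is, orthogonal to no root of $P$.

Let $\rho$ be the Weyl vector of the root system of $P$.
The projection of a regular dominant $u\in P^{\vee}$ to the span of the roots is $\rho$ plus a dominant weight.
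So $(u,u)\geq (\rho, \rho)$, with equality only for $u=\rho$.
We will use the following values.
\begin{equation*}
\begin{array}{c|cccccccccc}
 & A_{1} & A_{7} & A_{11} & A_{15} & D_{4} & D_{6} & D_{8} & E_{6} & E_{7} & E_{8} \\ \hline
(\rho, \rho) & 1/2 & 42 & 143 & 340 & 14 & 55 & 140 & 78 & 399/2 & 620
\end{array}
\end{equation*}

\begin{lemma}\label{lem: root systems}
(1) A lattice in $\cM_{2}$ with $(\rho, \rho)\leq 87$ has root system $4D_{4}$ or $2A_{7}$, and $4D_{4}$ occurs.

(2) A lattice in $\cM_{1}$ with exactly $224$ roots has root system $2D_{8}$.
\end{lemma}

\begin{proof}
First let $\Lambda=2E_{8}$.
The two projections $X\to E_{8}/2E_{8}$ induce the same quadratic form on $X$.
The Weyl group of $E_{8}$ maps onto $\Or(E_{8}/2E_{8})$,
so a subspace of $E_{8}/2E_{8}$ is determined up to this group by its quadratic form.
Suppose that $\dim X=2$ and that the induced form takes the value $1$ on exactly $i$ vectors.
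Then the roots in each factor $E_{8}$ form
\begin{equation*}
\begin{array}{ll}
2D_{4}, \ D_{8} \textrm{ or } E_{8} \quad (i=0), \qquad & A_{7} \quad (i=1), \\
D_{6}+2A_{1} \textrm{ or } E_{7}+A_{1} \quad (i=2), \qquad & E_{6} \quad (i=3).
\end{array}
\end{equation*}
Here $2D_{4}$ arises when $i=0$ and the projection is injective.
This gives (1) for $2E_{8}$.
If $\dim X=1$, we get $E_{8}+D_{8}$, $2D_{8}$ or $2E_{7}+2A_{1}$, with $352$, $224$ and $256$ roots.

Next let $\Lambda=D_{16}^{+}$, whose roots are $\pm e_{i}\pm e_{j}$.
A vector of $D_{16}$ is singular modulo $2\Lambda$ if and only if its number of odd coordinates is divisible by $4$.
Suppose that $X$ is spanned by two vectors of $D_{16}$.
The parities of their coordinates divide the indices into four parts.
The root system is $\sum_{i=1}^{4}D_{a_{i}}$, where the sizes $a_{i}$ satisfy $4\mid a_{i}+a_{j}$ for $i\ne j$.
Either all $a_{i}=4$, or the sizes are $6,6,2,2$, or some $a_{i}\geq 8$.
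In the remaining case $X$ is spanned by a vector of $D_{16}$ and a half-integral vector $x$.
Exactly one of $x_{i}\pm x_{j}$ is even, so the root system is $A_{15}$, $A_{3}+A_{11}$ or $2A_{7}$.
This gives (1).
If $\dim X=1$, we similarly get $D_{16}$, $D_{4}+D_{12}$, $2D_{8}$ or $A_{15}$, with $480$, $288$, $224$ and $240$ roots.
\end{proof}

Suppose that $P\in \cM_{2}$ has root system $4D_{4}$.
Then $P/4D_{4}$ is a subgroup of order $4$ of $(D_{4}^{\vee}/D_{4})^{4}$.
Its nonzero elements have four nonzero components, because $P$ is even and has no further roots.
After applying triality to the factors, this subgroup is the diagonal.
So $P$ is unique up to isometry. We denote it by $P_{0}$, and put $M_{0}=\sqrt{2}P_{0}^{\vee}\in \cM_{6}$.
Writing $[u_{i}]$ for the class in $D_{4}^{\vee}/D_{4}$, we have
\begin{equation}\label{eqn: P0}
\begin{aligned}
P_{0} & =\{ (u_{i})\in 4D_{4}^{\vee} \mid [u_{1}]=[u_{2}]=[u_{3}]=[u_{4}] \}, \\
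P_{0}^{\vee} & =\{ (u_{i})\in 4D_{4}^{\vee} \mid [u_{1}]+[u_{2}]+[u_{3}]+[u_{4}]=0 \}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop: nonvanishing}
We have $R(M_{0}, y)\ne 0$ for every regular $y$.
\end{proposition}

\begin{proof}
The proof descends from $\cM_{6}$ to $\cM_{4}$ by the Weyl denominator formula.
Let $M\in \cM_{m}$ with $m\geq 2$.
Suppose that $P$ has roots, that $\rho\in P$, and that $4\mid (\rho, \rho)$.
Then $x=\rho/\sqrt{2}$ gives a nonzero singular vector of $M^{\vee}/M$, so $M'=M+\Z x$ lies in $\cM_{m-1}$.
The lattice attached to $M'$ is $P'=\{ z\in P \mid (z, \rho)\in 2\Z\}$, and $x$ is regular for $P'$.

\begin{claim}\label{claim: Weyl}
If $R(M', x)\ne 0$, then $R(M, y)\ne 0$ for every regular $y$.
\end{claim}

\begin{proof}
Let $\kappa$ be a class with nonzero coefficient in $R(M', x)$.
The finite sum $\sum_{z\in \Lambda, \, [\Lambda, z]=\kappa}e^{(z,y)}$ depends only on $[\Lambda, y]$.
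The linear extension of this invariant takes on $R(M, y)$ the value
\begin{equation*}
\sum_{z\in M^{\vee}}a(z)e^{(z,y)}, \qquad a(z)=\sum_{\Lambda\supset M+\Z z, \; [\Lambda, z]=\kappa}\sg(\Lambda).
\end{equation*}
Up to sign, $a(x)$ is the coefficient of $\kappa$ in $R(M', x)$, so $a(x)\ne 0$.
We have $a(wz)=\det(w)a(z)$ for $w$ in the Weyl group of $P$.
Hence $a$ is supported on the regular vectors of $P/\sqrt{2}$ with the same norm as $x$, and these form the orbit of $x$.
The value is therefore
\begin{equation*}
a(x)\sum_{w}\det(w)e^{(wx,y)}=a(x)\prod_{\alpha>0}2\sinh \frac{(\alpha, y)}{2\sqrt{2}},
\end{equation*}
which is nonzero for regular $y$.
\end{proof}

We apply this construction twice.
The Weyl vector $\rho_{0}$ of $P_{0}$ is $(3,2,1,0)$ in each factor.
It lies in $P_{0}$ and has norm $56$.
This gives $M_{1}\in \cM_{5}$ and $P_{1}$.
The positive roots of $P_{1}$ are $e_{1}\pm e_{3}$ and $e_{2}\pm e_{4}$ in each factor, so its root system is $16A_{1}$.
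Its Weyl vector $\rho_{1}$ is $(1,1,0,0)$ in each factor.
This has norm $8$, and it lies in $P_{1}$ because $(\rho_{1}, \rho_{0})=20$.
This gives $M_{2}\in \cM_{4}$ and $P_{2}$.
By Claim \ref{claim: Weyl} it suffices to prove that $R(M_{2}, y)\ne 0$ for all $y$.
The lattice $M_{2}$ is in fact the Barnes--Wall lattice, but we argue directly.

Every nonzero vector of $P_{2}^{\vee}$ has norm at least $2$.
For the vectors of $P_{0}^{\vee}$ this follows from \eqref{eqn: P0}.
A vector of $P_{1}^{\vee}\setminus P_{0}^{\vee}=P_{0}^{\vee}+\rho_{0}/2$ has two half-integral coordinates in each factor.
A vector of $P_{2}^{\vee}\setminus P_{1}^{\vee}$ has half-integral pairing with each of sixteen orthogonal roots.
Thus $M_{2}$ has no roots.

Let $\Lambda$ be a unimodular overlattice of $M_{2}$.
If $\alpha\ne \pm \beta$ are roots in the same coset of $M_{2}$, then $\alpha\pm \beta\in M_{2}$, and so $(\alpha, \beta)=0$.
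Hence each of the $15$ nonzero cosets in $\Lambda/M_{2}$ contains at most $32$ roots.
As $\Lambda$ has $480$ roots, each contains exactly $32$.
Let $\Lambda'$ be an adjacent overlattice, meaning that $\Lambda\cap \Lambda'$ has index $2$ in $\Lambda$.
Then $\Lambda\cap \Lambda'\in \cM_{1}$ has $7\cdot 32=224$ roots, so its root system is $2D_{8}$ by Lemma \ref{lem: root systems}.
It is thus obtained from $2D_{8}$ by adding the sum of two spinor classes.
The two unimodular overlattices of such a lattice are $2D_{8}^{+}=2E_{8}$ and $D_{16}^{+}$.
So adjacent overlattices of $M_{2}$ are not isometric.
The adjacency graph is connected and bipartite, with the two families as its parts.
Therefore one family consists of copies of $2E_{8}$ and the other of copies of $D_{16}^{+}$.
Consequently $R(M_{2}, y)\ne 0$.
\end{proof}

It remains to find the norms of the regular vectors.

\begin{lemma}\label{lem: norms}
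The norms of the regular vectors in $P_{0}^{\vee}\setminus P_{0}$ form the set
\begin{equation*}
\mathcal{N}=\{ 70, 77, 78, 82, 84, 85, 86\} \cup \{ N\in \Z \mid N\geq 88\}.
\end{equation*}
The vectors of norm $70$, $77$, $78$ or $82$ form a single $\Or(P_{0})$-orbit in each case.
\end{lemma}

\begin{proof}
Every vector of $D_{4}^{\vee}$ is equivalent under triality to an integral one.
So the norms of the regular vectors of $D_{4}^{\vee}$ form the set $\Sigma$ of sums of squares of four distinct nonnegative integers.
The class in $D_{4}^{\vee}/D_{4}$ is nonzero exactly when the norm is odd, and triality permutes the three nonzero classes.
By \eqref{eqn: P0}, the norms in question are the sums of four elements of $\Sigma$ of which at least two are odd.

The elements of $\Sigma$ up to $38$ are $14, 21, 26, 29, 30, 35, 38$.
The admissible sums up to $87$ are therefore
\begin{align*}
70 & =21+21+14+14, & 77 & =21+21+21+14, \\
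78 & =21+29+14+14, & 82 & =21+21+26+14, \\
84 & =21+21+21+21, & 85 & =21+21+29+14, \\
86 & =21+21+30+14, &&
\end{align*}
and the first four decompositions are unique.
A regular dominant weight of norm $14$, $21$, $26$ or $29$ is determined by its norm and its class.
The diagonal triality and the permutations of the factors preserve $P_{0}$.
This proves the last assertion.

The set $\Sigma$ contains $21, 29, 35, 39, 41, 45$.
The sums of two of these include all even numbers from $56$ to $70$.
It also contains $14, 30, 46, 62, 78, 94$.
Adding one of these and then $14$ or $21$, we obtain all even numbers from $84$ to $178$ and all odd numbers from $91$ to $185$.
Also $89=21+21+21+26$.

Finally let $N\geq 179$. We have
\begin{equation*}
41=0^{2}+4^{2}+5^{2}=1^{2}+2^{2}+6^{2}, \qquad 50=0^{2}+1^{2}+7^{2}=3^{2}+4^{2}+5^{2}.
\end{equation*}
In each case the two triples are disjoint, so $41+a^{2}$ and $50+a^{2}$ lie in $\Sigma$ for every $a\geq 0$.
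A nonnegative integer $\not\equiv 3$ mod $4$ is a sum of four squares of which at least two are even.
We apply this to $N-4\cdot 41$ if $N\not\equiv 3$ mod $4$, and to $N-3\cdot 41-50$ otherwise.
Adding the even squares to copies of $41$, we get two odd terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: genera}]
Let $M\in \cM_{6}$, $y\in M$ and $u=y/\sqrt{2}\in P^{\vee}$.
Then $y$ has norm $2N$ if and only if $(u,u)=N$.
It is primitive in $M^{\vee}$ if and only if $u$ is primitive in $P^{\vee}$ and $u\notin P$.

Suppose that $N=g-1$ lies in $\mathcal{N}$.
Take a regular vector of norm $N$ in $P_{0}^{\vee}\setminus P_{0}$, and write it as $eu$ with $u$ primitive in $P_{0}^{\vee}$.
By Proposition \ref{prop: nonvanishing}, $R(M_{0}, \sqrt{2}u)$ is a nonzero element of $\cR_{N/e^{2}}$.
So $H^{0}(\Fbar, \Omega^{17})\ne 0$ by Theorem \ref{thm: main}.

Conversely, suppose that $\cR_{N}\ne 0$ for some $N\leq 87$.
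By Proposition \ref{prop: theta}, there are $P\in \cM_{2}$ and a regular vector $u\in P^{\vee}\setminus P$ of norm $N$,
which we may take to be dominant.
By Lemma \ref{lem: root systems}, either $P=P_{0}$ or $P$ has root system $2A_{7}$.
In the first case $N\in \mathcal{N}$ by Lemma \ref{lem: norms}.

In the second case $(\rho, \rho)=84$, and $2(\rho, \lambda)\geq 7$ for every nonzero dominant weight $\lambda$.
So $u=\rho+u'$ with $u'$ orthogonal to the roots.
Over $\Q$ we have $P\simeq \langle 1\rangle^{16}\simeq 2A_{7}\oplus \langle 8, 8\rangle$.
By Witt cancellation, $u'$ lies in a rational plane isometric to $\langle 8, 8\rangle\simeq \langle 1, 1\rangle$.
This plane does not represent $3$, so $N\in \{ 84, 85, 86\}$.

Thus $\cR_{N}\ne 0$ implies $N\in \mathcal{N}$.
The set $\mathcal{N}$ is stable under multiplication by squares.
Hence Theorem \ref{thm: main} gives $H^{0}(\Fbar, \Omega^{17})=0$ when $g-1\notin \mathcal{N}$.
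For $g-1=70, 77, 78, 82$, only $e=1$ and $P=P_{0}$ contribute,
and by Lemma \ref{lem: norms} the space $\cR_{g-1}$ is spanned by a single relation.
\end{proof}

\end{document}
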